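\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\La}{\Lambda}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Small symplectic 4-manifolds from three torus bundles]
{Constructions of small symplectic 4-manifolds from three torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baldridge and Kirk that some minimal
symplectic exotic $\CP^2\#3\bCP^2$ contains a square zero symplectic surface of
genus 2 with simply connected complement, together with a disjoint nullhomologous
Lagrangian torus whose complement has infinite cyclic fundamental group. No
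Luttinger surgery is performed. Every relation used is a monodromy relation of one
torus bundle, three copies of which are glued in a cycle. We also recover their
exotic $3\CP^2\#5\bCP^2$ with its two tori, and their calculation for the
complement of six Lagrangian tori.
\end{abstract}

\maketitle

\section{Introduction}

This article gives short proofs of the principal results of Baldridge and Kirk
\cite{BK}, namely their Theorems 13, 18 and 11. In that order, we obtain:
\begin{itemize}
\item A minimal symplectic exotic $\CP^2\#3\bCP^2$, called $X$, which contains a
square zero symplectic genus 2 surface $F$ and a disjoint nullhomologous
Lagrangian torus $\La$, with $\pi_1(X-F)=1$ and with $\pi_1(X-\La)=\ZZ$ generated
by a loop pushed off $\La$ (Theorem \ref{X}).
\item A minimal symplectic exotic $3\CP^2\#5\bCP^2$ which contains two disjoint
essential Lagrangian tori whose union has simply connected complement
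(Theorem \ref{B}).
\item Generators, relations, meridians and Lagrangian push offs for the complement
of six tori and a genus 2 surface in a symplectic manifold with $e=6$ and
$\sigma=-2$ (Theorem \ref{six}).
\end{itemize}
In \cite{BK} the first two items are deduced from the third by Luttinger surgery.
Here they are proved directly, and the third is a separate application of the same
gluing statement, Proposition \ref{cycle}.

The idea is as follows. Removing a fiber and a section from a torus bundle over
the torus leaves a bundle whose fundamental group is generated by two base loops
and two fiber loops, the former acting on the latter by the monodromy. We glue
three bundles so that the fiber loops of each are the base loops of the next. The
gluing is arranged so that all six loops pass through one base point, and the
fibers and sections were removed at the outset, so we compute in $X-F$ from the
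start. For the trefoil monodromy the resulting relations kill the six loops in a
few lines. Removing $\La$ loses just one relation, and $\La$ is nullhomologous
simply because $b^+(X)=1$.

The ingredients come from earlier work. Up to the choice of gluing maps, $X$ is
the manifold of Akhmedov and Park \cite{AP}, built on Akhmedov's sum of a fiber
with a section \cite{A}. They too use the monodromy relations. They combine these
with the Wirtinger presentation of the trefoil, and their presentation for the
complement of the genus 2 surface has unspecified extra generators and relators;
they prove that the closed manifold is simply connected. The shortest arguments we
know for a closed exotic $\CP^2\#3\bCP^2$ are those of Akhmedov, Baykur and Park
\cite[Section 3.4]{ABP} and of Fintushel, Park and Stern \cite[Section 3]{FPS}.
Like \cite{BK2,BK}, these must first establish six Luttinger surgery relations
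with the correct basing. The recent articles \cite{K,BK3} also proceed through
Luttinger surgery and based meridians (we know the first from its summary in the
second). That step is the one we avoid. Our cancellation begins with the
commutator trick of \cite{ABP,BK,FPS}, and a three-fold cyclic picture of such
manifolds appears in the pinwheels of Fintushel and Stern \cite{FS}. What we
contribute is the symmetric model with a single base point, and the proof it gives
of the full statement, including the complements of $F$ and $\La$.

Section 2 lists the general theorems we use and studies the torus bundle.
Section 3 glues three blocks together, and Section 4 constructs the two exotic
manifolds. Section 5, on which nothing else depends, treats the six tori.

\section{The fundamental group of the complement of some tori in a torus bundle}

\subsection{Symplectic sums}
We use the following standard results, all of which are also used in \cite{BK}.

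\begin{enumerate}
\item[(G)] (Gompf \cite{Gompf}.) Suppose two closed symplectic 4-manifolds contain
square zero symplectic surfaces of genus $g$, identified by an orientation
preserving diffeomorphism. After one form is rescaled, their sum along these
surfaces has a symplectic form which agrees with the given forms outside small
neighborhoods of the surfaces. The signatures add, and the Euler characteristic is
$e_1+e_2+4g-4$.
\item[(U)] (Usher \cite{Usher}.) Such a sum is minimal if $g>0$, neither surface
has a symplectic $-1$ sphere in its complement, and neither summand is an $S^2$
bundle with the surface as a section.
\item[(E)] A closed, simply connected, minimal symplectic 4-manifold with
$\sigma=-2$ and $e=2k+4$ is homeomorphic but not diffeomorphic to
$k\CP^2\#(k+2)\bCP^2$. Indeed, its form is odd since $8\nmid\sigma$, so Freedman's
theorem \cite{Freedman} gives the homeomorphism, while a minimal symplectic
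4-manifold contains no smoothly embedded $-1$ sphere \cite{Taubes,Li}.
\end{enumerate}

Paths are composed from left to right, and $[g,h]=ghg^{-1}h^{-1}$. We need one
familiar variant of the Seifert--Van Kampen theorem.

\begin{lem}\label{cut}
Suppose a two-sided hypersurface $V$ with $n$ components cuts a connected manifold
$\Omega$ into $n$ pieces, and an embedded based loop $\gamma$ meets each component
of $V$ once, transversally. Then $\pi_1(\Omega)$ is generated by $\gamma$ and by
loops in the pieces, joined to the base point along $\gamma$.
\end{lem}

\begin{proof}
Each piece contains exactly one arc of $\gamma-V$. Make a given loop transverse to
$V$, and drag each crossing along its component of $V$ until it lies on $\gamma$.
Each passage through a piece is then homotopic to a loop in that piece followed by
a path in $\gamma$.
\end{proof}

\subsection{Blocks}
Let $T=\RR^2/\ZZ^2$, with its standard area form, base point $o=(0,0)$, and
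coordinate loops $\al(r)=(r,0)$ and $\be(r)=(0,r)$. Let $D$ be the open disk of
radius $\frac15$ about $c=(\frac1{10},\frac1{10})$, so that $o\in D$. Put
$$H=T-\{c\},\qquad A=D-\{c\}.$$
The group $\pi_1(H,o)$ is free on $\al,\be$, and $[\al,\be]$ is represented by the
circle about $c$ through $o$.

A \emph{block} is a closed connected symplectic 4-manifold $N$ together with a
symplectic embedding of
$$C=(T\times D)\cup(D\times T)\subset T\times T.$$
We regard $C$ as a subset of $N$, take $(o,o)$ as base point, and put
$$N^\circ=N-\bigl((T\times\{c\})\cup(\{c\}\times T)\bigr).$$
Write $\al,\be$ for the coordinate loops on $T\times\{o\}$ and $\al',\be'$ for
those on $\{o\}\times T$. All four lie in $N^\circ$. We use coordinates
$(s,t,u,v)$ on $T\times T$, so these loops run in the $s$, $t$, $u$ and $v$
directions respectively. The simplest block is $T\times T$ itself, for which
$N^\circ=H\times H$.

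\subsection{The trefoil block}
Choose a smooth degree one map $f:\RR/\ZZ\to\RR/\ZZ$ which is zero outside
$[\frac25,\frac35]$. The Dehn twists
$$\tau_1(u,v)=(u+f(v),v),\qquad \tau_2(u,v)=(u,v-f(u))$$
preserve area and fix $D$ pointwise. On $\pi_1(H,o)$ they act by
$$\tau_1:(\al,\be)\mapsto(\al,\be\al),\qquad
\tau_2:(\al,\be)\mapsto(\al\be^{-1},\be),$$
since the circle which a twist inserts in the middle of a loop slides to the end
of that loop without passing $c$. Hence $\phi=\tau_1\circ\tau_2$, the monodromy of
a trefoil, satisfies
$$\phi(\al)=\be^{-1},\qquad \phi(\be)=\be\al .$$
Define
$$N_\phi=\bigl([-\tfrac12,\tfrac12]\times\RR/\ZZ\times T\bigr)\big/
(-\tfrac12,t,z)\sim(\tfrac12,t,\phi(z)),$$
with coordinates $s$, $t$, $z=(u,v)$ and symplectic form
$ds\wedge dt+du\wedge dv$. Since $\phi$ fixes $D$, these coordinates embed $C$ in
$N_\phi$, so $N_\phi$ is a block. It is a torus bundle over the $(s,t)$ torus,
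hence aspherical. It has a circle factor, so $e=\sigma=0$. The torus
$$\La=\{s=-\tfrac13,\ u=\tfrac12\}\subset N_\phi$$
misses $C$. It is Lagrangian, as are the parallel tori on which $s$ and $u$ are
constant.

\begin{lem}\label{bundle}
The groups $\pi_1(N_\phi^\circ)$ and $\pi_1(N_\phi^\circ-\La)$ are generated by
$\al,\be,\al',\be'$. In both,
$$[\be,\al']=[\be,\be']=1\qquad\text{and}\qquad \al\be'\al^{-1}=\be'\al'.$$
In the first group we also have $\al\al'\al^{-1}=(\be')^{-1}$. In the second,
$\be'$ is represented by a Lagrangian push off of the $v$ circle of $\La$.
\end{lem}

\begin{proof}
The space $N_\phi^\circ$ is a bundle over $H$ with fiber $H$ and section
$H\times\{o\}$. So the loops of the section and of the fiber generate its
fundamental group. Sliding a fiber loop $g$ around the base loops gives
$\be g\be^{-1}=g$ and $\al g\al^{-1}=\phi(g)$. These are the four relations.

The slides around $\be$ take place in $\{s=0\}$, so they miss $\La$. The slide of
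$\be'$ around $\al$ carries $\be'$ from $s=0$ down to $s=-\frac12$, and then
$\phi(\be')$ from $s=\frac12$ down to $s=0$. It misses $\La$ because $u=0$ on
$\be'$. Moving $\be'$ first to $u=-\frac12$ and then toward $s=-\frac13$ turns it
into the stated push off.

Finally, apply Lemma \ref{cut} to $\Omega=N_\phi^\circ-\La$, with $\gamma=\al$ and
$V=\Omega\cap\{s=-\frac13\}$. Here $V\cong S^1\times(H-\{u=\frac12\})$ is
connected, and $\Omega-V$ is a bundle with fiber $H$ over the connected surface
$H-\{s=-\frac13\}$. Thus $\pi_1(\Omega)$ is generated by loops in $H\times\{o\}$
and in $\{o\}\times H$. Both surfaces lie in $\Omega$, so these loops are words in
$\al,\be$ and in $\al',\be'$.
\end{proof}

\section{Gluing three building blocks}\label{glue}

Let $N_1,N_2,N_3$ be any three blocks.

\subsection{}\label{M}
In polar coordinates about $c$, with the angle measured from the ray through $o$,
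define
$$\iota:A\to A,\qquad \iota(r,\theta)=\Bigl(\sqrt{\tfrac1{25}-r^2},\,-\theta\Bigr).$$
This map preserves area, exchanges the two ends of $A$, and \emph{fixes $o$}.
Gluing two copies of $H$ by $\iota$ gives a closed genus 2 surface $\Sigma$. Let
$$M=\bigl(N_1-(\{c\}\times T)\bigr)\cup\bigl(N_2-(T\times\{c\})\bigr),$$
where $(w,z)\in A\times T\subset N_1$ is identified with
$(z,\iota(w))\in T\times A\subset N_2$. This is a symplectic sum along tori. The
identification matches the two base points, and it matches the loops $\al',\be'$
of $N_1$ with the loops $\al,\be$ of $N_2$, point by point. So $M$ contains six
based loops $\al_i,\be_i$, $i=1,2,3$, where
$$(\al,\be,\al',\be')\text{ of }N_i\ =\ (\al_i,\be_i,\al_{i+1},\be_{i+1})
\qquad\text{for } i=1,2.$$

For $q\in D$, the surfaces $H\times\{q\}\subset N_1$ and
$\{q\}\times H\subset N_2$ join to form a symplectic copy $\Sigma_q$ of $\Sigma$.
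These copies fill out a product $\Sigma\times D\subset M$. We use two of them:
$\Sigma_o$, which carries $\al_1,\be_1,\al_3,\be_3$, and $F=\Sigma_c$. Note that
\begin{equation}\label{MF}
M-F=N_1^\circ\cup N_2^\circ,\qquad N_1^\circ\cap N_2^\circ=A\times H .
\end{equation}

\subsection{}
In $N_3$ the symplectic tori $T\times\{o\}$ and $\{o\}\times T$ meet once,
positively. Inside a small ball $U\subset C$ about $(o,o)$, resolve this double
point symplectically and blow up two points of the resulting surface. We obtain
$W=N_3\#2\bCP^2$ and a square zero symplectic genus 2 surface $G\subset W$, which
meets each exceptional sphere transversally once.

Both $\Sigma_o$ and $G$ are oriented connected sums of two copies of $T$. Choose
an orientation preserving diffeomorphism $\psi:\Sigma_o\to G$ which takes the neck
through the base point to the neck in $U$, and which takes the halves carrying
$\al_3,\be_3$ and $\al_1,\be_1$ to the halves coming from $T\times\{o\}$ and
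$\{o\}\times T$ respectively, inducing the identity of $H_1(T)$ on each. Since
$\pi_1(T)$ is abelian and $U$ is simply connected, after blowing down we have
\begin{equation}\label{psi}
\psi_*(\al_3,\be_3,\al_1,\be_1)=(\al,\be,\al',\be')\quad\text{in }\pi_1(C).
\end{equation}
Let $Z=Z(N_1,N_2,N_3)$ be the symplectic sum of $M$ and $W$ along $\Sigma_o$ and
$G$, using $\psi$ and any framings. It contains $F$ as a symplectic surface with
trivial normal bundle, and it contains the three sets $N_i-C$.

\begin{lem}\label{minimal}
If the blocks are aspherical and have $e=\sigma=0$, then $M$ and $Z$ are minimal,
$e(M)=\sigma(M)=0$, $e(Z)=6$ and $\sigma(Z)=-2$.
\end{lem}

\begin{proof}
The numbers follow from (G), since $e(W)=2$ and $\sigma(W)=-2$. An aspherical
manifold has no $-1$ sphere and is not an $S^2$ bundle, so $M$ is minimal by (U).
As $\pi_2(N_3)=0$, every spherical class in $H_2(W)$ is a combination of the
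exceptional classes $E_1,E_2$. A $-1$ sphere in $W$ therefore represents some
$\pm E_j$, and so meets $G$. Neither $M$ nor $W$ is an $S^2$ bundle over $\Sigma$,
because such a bundle has $e=-4$. So (U) applies to $Z$.
\end{proof}

\subsection{}
Although the third block was treated differently from the others, the three enter
the fundamental group in the same way. Indices are now read modulo 3. Part (3)
below is needed only in Section \ref{sixtori}.

\begin{prop}\label{cycle}
Let $L_i\subset N_i-C$ be closed surfaces, possibly empty or disconnected, and let
$\Gamma=\pi_1\bigl(Z-(F\cup L_1\cup L_2\cup L_3)\bigr)$. There are elements
$\al_i,\be_i\in\Gamma$ and homomorphisms $j_i:\pi_1(N_i^\circ-L_i)\to\Gamma$ with
the following properties.
\begin{enumerate}
\item The images of $j_1,j_2,j_3$ generate $\Gamma$.
\item $j_i$ takes $\al,\be,\al',\be'$ to $\al_i,\be_i,\al_{i+1},\be_{i+1}$.
\item $[\al_1,\be_1]=[\al_3,\be_3]=1$, and $[\al_2,\be_2]$ is a meridian of $F$.
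A meridian and push offs for a component of $L_i$, based by a common path, are
taken by $j_i$ to the same curves in $Z$, based by a common path.
\end{enumerate}
\end{prop}

\begin{proof}
Put $P=M-(F\cup L_1\cup L_2)$ and $Q=W-L_3$. By the Seifert--Van Kampen theorem,
$\Gamma$ is the pushout of
$$\pi_1(P-\Sigma_o)\longleftarrow\pi_1(\Sigma\times S^1)\longrightarrow\pi_1(Q-G).$$
The circle factor bounds a punctured exceptional sphere in $Q-G$. We may therefore
kill it in all three groups without changing the pushout. Killing the meridian of
a surface has the same effect as putting the surface back, so $\Gamma$ is the
pushout of
$$\pi_1(P)\longleftarrow\pi_1(\Sigma_o)\xrightarrow{\ \psi_*\ }
\pi_1(Q)=\pi_1(N_3-L_3).$$
Let $\al_i,\be_i$ be the images of the six loops in $P$. Let $j_i$ be induced by
the inclusion of $N_i^\circ-L_i$ in $P$ if $i=1,2$, and in $N_3-L_3$ if $i=3$.

By \eqref{MF}, and since $A\times H$ is connected, $\pi_1(P)$ is generated by the
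images of the groups $\pi_1(N_i^\circ-L_i)$, $i=1,2$. By general position,
$\pi_1(N_3^\circ-L_3)$ maps onto $\pi_1(N_3-L_3)$. This proves (1). Statement (2)
holds by definition for $i=1,2$, and by \eqref{psi} for $i=3$.

For (3), the tori $T\times\{o\}$ and $\{o\}\times T$ lie in $N_3-L_3$, which gives
the two relations. The disk $\{o\}\times D\subset N_1$ is normal to $F$, which
gives the meridian. The last assertion holds because the common path can be pushed
off $\Sigma_o$ or $G$.
\end{proof}

\section{Constructions of two small simply connected manifolds}

\subsection{}
Let $X=Z(N_\phi,N_\phi,N_\phi)$, and let $\La\subset X-F$ be the Lagrangian torus
of the second block.

\begin{thm}\label{X}
The symplectic manifold $X$ is minimal, and is homeomorphic but not diffeomorphic
to $\CP^2\#3\bCP^2$. The symplectic genus 2 surface $F$ has trivial normal bundle,
and $X-F$ is simply connected.

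The Lagrangian torus $\La$ is disjoint from $F$ and nullhomologous. The groups
$\pi_1(X-\La)$ and $\pi_1(X-(F\cup\La))$ are infinite cyclic, generated by a
Lagrangian push off of an essential embedded curve $\gamma\subset\La$. The
boundary of a tubular neighborhood of $\La$ contains a curve $\lambda$, isotopic
to $\gamma$ in that neighborhood, with $\lambda=0$ in $H_1(X-\La)$.
\end{thm}

\begin{proof}
By Lemma \ref{bundle} and Proposition \ref{cycle}, the six elements $\al_i,\be_i$
generate $\pi_1(X-F)$, and for every $i$ they satisfy
\begin{align}
[\be_i,\al_{i+1}]&=[\be_i,\be_{i+1}]=1,\label{r1}\\
\al_i\be_{i+1}\al_i^{-1}&=\be_{i+1}\al_{i+1},\label{r2}\\
\al_i\al_{i+1}\al_i^{-1}&=\be_{i+1}^{-1}.\label{r3}
\end{align}
The same is true of $\pi_1(X-(F\cup\La))$, except that \eqref{r3} is omitted for
$i=2$.

In either group, \eqref{r1} says that $\be_2$ commutes with $\be_1$ and with
$\al_3$. By \eqref{r2}, $\al_1=\be_1^{-1}\al_3\be_1\al_3^{-1}$, so $\be_2$ commutes
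with $\al_1$. Now \eqref{r2} for $i=1,2,3$ gives in turn $\al_2=1$, $\al_3=1$ and
$\al_1=1$. Relation \eqref{r3} then reads $\be_{i+1}=1$. Hence $\pi_1(X-F)$ is
trivial, and $\pi_1(X-(F\cup\La))$ is generated by $\be_3$.

In particular $X$ is simply connected, and the first sentence of the theorem
follows from Lemma \ref{minimal} and (E).

Since $b^+(X)=1$, the intersection form is negative definite on the classes of
symplectic area zero. The torus $\La$ has area zero and square zero, and $H_2(X)$
is torsion free, so $[\La]=0$. The exact sequence
$$H_2(X)\xrightarrow{\ \cdot[\La]\ }\ZZ\longrightarrow H_1(X-\La)\longrightarrow0$$
shows that $H_1(X-\La)$ is infinite cyclic, generated by the meridian $\mu$.
The surjections
$$\pi_1(X-(F\cup\La))\to\pi_1(X-\La)\to H_1(X-\La)$$
start from a cyclic group, so they are isomorphisms. By Lemma \ref{bundle}, the
generator $\be_3$ is a Lagrangian push off $m$ of the $v$ circle $\gamma$ of
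$\La$. Orient $\mu$ so that $m=\mu$ in $H_1(X-\La)$, and let $\lambda$ be the
section of $\gamma\times\partial D^2\to\gamma$ in the class $m-\mu$.
\end{proof}

\subsection{}
The block $T\times T$ contains the disjoint Lagrangian tori
$$\La_1=\{t=\tfrac12,\ v=-\tfrac13\},\qquad \La_2=\{s=\tfrac12,\ v=\tfrac13\},$$
which miss $C$. The tori $R_1=\{s=u=0\}$ and $R_2=\{t=u=0\}$ lie in $H\times H$.
Each $R_j$ meets $\La_j$ transversally once and misses the other of
$\La_1,\La_2$.

Apply the construction of Section \ref{M} to $N_1=N_\phi$ and $N_2=T\times T$, and
write $(M',F')$ for the resulting pair $(M,F)$. Let $B$ be a symplectic sum of $X$
and $M'$ along $F$ and $F'$.

\begin{thm}\label{B}
The symplectic manifold $B$ is minimal, and is homeomorphic but not diffeomorphic
to $3\CP^2\#5\bCP^2$. The disjoint Lagrangian tori $\La_1,\La_2\subset B$ have
trivial normal bundles and linearly independent homology classes, and
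$B-(\La_1\cup\La_2)$ is simply connected. After a small perturbation of the form,
both tori are symplectic.
\end{thm}

\begin{proof}
Since $X-F$ is simply connected, $\pi_1(B)$ is a quotient of $\pi_1(M'-F')$. By
\eqref{MF} it is generated by the six loops $\al_i,\be_i$ of $M'$. The loops
$\al_1,\be_1,\al_3,\be_3$ slide through $\Sigma\times A$ into $X-F$, so they are
nullhomotopic, even in $B-(\La_1\cup\La_2)$. Lemma \ref{bundle} gives \eqref{r2}
and \eqref{r3} for $i=1$, and these now force $\al_2=\be_2=1$. So $\pi_1(B)=1$.

It follows that $\pi_1(B-(\La_1\cup\La_2))$ is normally generated by the two
meridians. The tori $R_1,R_2$ show that these are conjugate to
$[\be_2,\be_3]^{\pm1}$ and $[\al_2,\be_3]^{\pm1}$, which are trivial because
$\be_3$ is. The same tori show that $[\La_1]$ and $[\La_2]$ are linearly
independent. Disjoint Lagrangian tori with independent classes become symplectic
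after a small perturbation of the form \cite[Lemma 1.6]{Gompf}.

Both $X$ and $M'$ are minimal by Lemma \ref{minimal}, and neither has $e=-4$, so
$B$ is minimal by (U). Finally $e(B)=10$ and $\sigma(B)=-2$, and (E) applies.
\end{proof}

\section{The complement of six Lagrangian tori}\label{sixtori}

\subsection{}
We now take all three blocks to be $T\times T$ and remove two tori from each. In
this section we follow the notation of \cite{BK} and write $x,y,a,b$ for the loops
$\al,\be,\al',\be'$ of $T\times T$. The next lemma is part of
\cite[Theorem 2]{BK2}. We include a proof, which is a condensed version, in
coordinates, of the one given there. As in that article, no orientation convention
is imposed on meridians.

\begin{lem}\label{two}
Let $\Omega=(H\times H)-(\La_1\cup\La_2)$. Then $x,y,a,b$ generate
$\pi_1(\Omega)$, and $[x,a]=[y,a]=1$. Using one suitable path for each torus, the
meridian and the two Lagrangian push offs are
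$$\bigl([b^{-1},y^{-1}],\ x,\ a\bigr)\ \text{ for }\La_1,\qquad
\bigl([x^{-1},b],\ y,\ bab^{-1}\bigr)\ \text{ for }\La_2.$$
\end{lem}

\begin{proof}
The tori $x\times a$ and $y\times a$ lie in $\Omega$, which gives the relations.
The two hypersurfaces $\Omega\cap\{v=\pm\frac13\}$ are connected, and they cut
$\Omega$ into two pieces, each the product of $H$ with a subsurface of $H$. By
Lemma \ref{cut} with $\gamma=b$, the group is generated by $x,y,a,b$ and the copies
of $x$ and $y$ at $(u,v)=(0,\frac12)$. The copy of $y$ slides down to $v=0$,
missing $\La_2$, and so equals $y$. The copy of $x$ slides up to $v=1$, missing
$\La_1$, and so equals $bxb^{-1}$.

To reach $\La_1$, decrease $v$ from $0$ to $-\frac13$, and then decrease $t$ from
$0$ almost to $-\frac12$. To reach $\La_2$, increase $v$ from $0$ to $\frac13$,
and then decrease $s$ from $0$ almost to $-\frac12$. These paths start at a corner
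of the squares $(t,v)\in[-1,0]\times[-1,0]$ and $(s,v)\in[-1,0]\times[0,1]$
obtained by cutting open $R_1$ and $R_2$, and they stay in these squares. Each
square is punctured once, so the meridians are the boundary words
$[b^{-1},y^{-1}]$ and $[x^{-1},b]$.

The Lagrangian push offs are coordinate circles through the ends of the paths. The
$s$ circle for $\La_1$ and the $t$ circle for $\La_2$ slide back in $\Omega$ along
the whole path, to $x$ and $y$. The $u$ circles slide back along the second leg
into $\{o\}\times H$, arriving at $v=-\frac13$ and $v=\frac13$. There they
represent $a$ and $bab^{-1}$, since the strips $-\frac13\le v\le0$ and
$\frac13\le v\le1$ miss $c$.
\end{proof}

\subsection{}
Let $\kappa$ exchange the two factors of $T\times T$, and let
$\rho=\phi\circ\tau_1$, so that $\rho(\al)=\be^{-1}$ and
$\rho(\be)=\be\al\be^{-1}$. Both $\kappa$ and $\rho\times\rho$ preserve the
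symplectic form, the base point, $C$ and $H\times H$. In
$Z=Z(T\times T,T\times T,T\times T)$ define, for $j=1,2$, the Lagrangian tori
$$T_j=\kappa(\La_j)\subset N_1,\qquad T_{j+2}=\La_j\subset N_2,\qquad
T_j'=(\rho\times\rho)\kappa(\La_j)\subset N_3 .$$
Rename $\al_1,\be_1,\al_2,\be_2,\al_3,\be_3$ as $a_1,b_1,x,y,a_2,b_2$.

This is the configuration of \cite[Theorem 11]{BK}. Indeed $M=\Sigma\times T$,
with the same four product tori, and $W=T^4\#2\bCP^2$. The gluing map of \cite{BK}
is twisted by $\rho$ on each half of $\Sigma$, and we have instead moved the two
tori in $W$ by $\rho\times\rho$.

\begin{thm}\label{six}
The fundamental group of the complement in $Z$ of $F$ and the six tori is
generated by $x,y,a_1,b_1,a_2,b_2$. The commutators
$$[a_1,b_1],\ [a_2,b_2],\ [b_1,b_2],\ [a_1,b_2],\ [x,a_1],\ [y,a_1],\ [x,a_2],\ [y,a_2]$$
are trivial, and $[x,y]$ is a meridian of $F$. With one suitable path for each
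torus, the meridians $\mu$ and Lagrangian push offs $m,\ell$ are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 &\mu&m&\ell\\ \hline
T_1'&[a_2^{-1},a_1^{-1}]&b_1^{-1}&b_2^{-1}\\
T_2'&[b_1,a_2]&a_1&b_2^{-1}\\
T_1&[b_1^{-1},y^{-1}]&x&a_1\\
T_2&[x^{-1},b_1]&y&a_1\\
T_3&[b_2^{-1},y^{-1}]&x&a_2\\
T_4&[x^{-1},b_2]&y&a_2
\end{array}$$
\end{thm}

\begin{proof}
Proposition \ref{cycle} and Lemma \ref{two} give the generators, the meridian of
$F$, and $[a_1,b_1]=[a_2,b_2]=1$. In view of these two relations, the loops
$(x,y,a,b)$ of Lemma \ref{two} become
$$(x,y,a_1,b_1),\qquad (x,y,a_2,b_2),\qquad (b_1^{-1},a_1,b_2^{-1},a_2)$$
in the three blocks. Substituting these in Lemma \ref{two} gives the other six
relations and the table.
\end{proof}

\noindent{\bf Remark.} In the March 2007 version of \cite{BK}, the entry $m$ for
$T_2'$ is printed as $b_1a_2b_1^{-1}$. This is a misprint for
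$b_1a_1b_1^{-1}=a_1$, which is the value given by Proposition 6 and the gluing map
of that article.

\begin{thebibliography}{99}

\bibitem{A} A. Akhmedov, {\em Construction of symplectic cohomology
$S^2\times S^2$}. Proceedings of G\"okova Geometry-Topology Conference 2007,
G\"okova, 2008, 36--48.

\bibitem{ABP} A. Akhmedov, R. \.I. Baykur and B. D. Park, {\em Constructing
infinitely many smooth structures on small 4-manifolds}. J. Topol. 1 (2008),
409--428. arXiv:math/0703480.

\bibitem{AP} A. Akhmedov and B. D. Park, {\em Exotic smooth structures on small
4-manifolds}. Invent. Math. 173 (2008), 209--223. arXiv:math/0701664.

\bibitem{BK2} S. Baldridge and P. Kirk, {\em A symplectic manifold homeomorphic
but not diffeomorphic to $\CP^2\#3\bCP^2$}. Geom. Topol. 12 (2008), 919--940.

\bibitem{BK} S. Baldridge and P. Kirk, {\em Constructions of small symplectic
4-manifolds using Luttinger surgery}. J. Differential Geom. 82 (2009), 317--361.
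Statements are numbered as in the March 2007 version, arXiv:math/0703065.

\bibitem{BK3} S. Baldridge and P. Kirk, {\em A symplectic genus 2 surface in an
exotic $\CP^2\#2\bCP^2$ with simply connected complement}. Preprint (2026),
arXiv:2612.00541.

\bibitem{FPS} R. Fintushel, B. D. Park and R. Stern, {\em Reverse engineering
small 4-manifolds}. Algebr. Geom. Topol. 7 (2007), 2103--2116.

\bibitem{FS} R. Fintushel and R. Stern, {\em Pinwheels and nullhomologous surgery
on 4-manifolds with $b^+=1$}. Algebr. Geom. Topol. 11 (2011), 1649--1699.

\bibitem{Freedman} M. Freedman, {\em The topology of four-dimensional manifolds}.
J. Differential Geom. 17 (1982), 357--453.

\bibitem{Gompf} R. Gompf, {\em A new construction of symplectic manifolds}.
Ann. of Math. (2) 142 (1995), 527--595.

\bibitem{K} P. Kirk, {\em On the fundamental group calculation associated to
reverse-engineering an exotic $\CP^2\#3\bCP^2$ and $\CP^2\#2\bCP^2$}.
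Preprint (2026), arXiv:2608.21997.

\bibitem{Li} T.-J. Li, {\em Smoothly embedded spheres in symplectic 4-manifolds}.
Proc. Amer. Math. Soc. 127 (1999), 609--613.

\bibitem{Taubes} C. Taubes, {\em The Seiberg--Witten and Gromov invariants}.
Math. Res. Lett. 2 (1995), 221--238.

\bibitem{Usher} M. Usher, {\em Minimality and symplectic sums}.
Int. Math. Res. Not. 2006, Art. ID 49857.

\end{thebibliography}
\end{document}
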